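\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]
\newcommand{\G}{\mathcal{G}}

\title{A short proof that graphs with girth $2\ell+1$ and no longer odd hole are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G_\ell$ be the class of graphs of girth $2\ell+1$ in which every odd hole has length
$2\ell+1$. Chen, building on joint work with Zhou, proved that the graphs in $\G_\ell$ are
$3$-colorable for all $\ell\ge5$. We give a short, self-contained proof of this theorem, based on
two odd holes with a longest common path. A brief supplement covers $\ell=3$ and $\ell=4$, which
were previously settled in two further papers.
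\end{abstract}

\section{Introduction}

We work with finite simple graphs. A graph is {\em $k$-colorable} if its vertices can be split into
$k$ stable sets. Its {\em girth} is the length of a shortest cycle. A {\em hole} is a chordless
cycle on four or more vertices, and it is {\em odd} or {\em even} according to its length. For
$\ell\ge2$, we write $\G_\ell$ for the class of graphs of girth $2\ell+1$ whose odd holes all have
length $2\ell+1$.

Interest in these classes began with a conjecture of Robertson on $\G_2$ and the Petersen graph
\cite{NPRZ}. Plummer and Zha \cite{PZ} found counterexamples to it and raised the problem of
$3$-coloring the graphs in $\G_2$. Four colors were shown to suffice by Xu, Yu and Zha \cite{XYZ},
and three by Chudnovsky and Seymour \cite{CS}. Wu, Xu and Xu \cite{WXX} extended the bound of four
to every $\G_\ell$, and they expected the bound of three to extend as well.

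\begin{conjecture}[\cite{WXX}]\label{conj}
If $\ell\ge2$ and $G\in\G_\ell$, then $G$ is $3$-colorable.
\end{conjecture}

The conjecture is now known to be true. The case $\ell=3$ is due to Wu, Xu and Xu \cite{WXX3}, the
case $\ell=4$ to Wang and Wu \cite{WW}, and all larger values to Chen.

\begin{theorem}[Chen \cite{Chen}]\label{main}
If $\ell\ge5$ and $G\in\G_\ell$, then $G$ is $3$-colorable.
\end{theorem}

The only earlier proof that we know occupies two papers. Chen and Zhou \cite{CZ} exclude odd
$K_4$-subdivisions from a minimal counterexample. Chen \cite{Chen} then excludes a family of
balanced $K_4$-subdivisions, and finds a cutset by studying pairs of jumps over an odd hole.

Our proof, given in Sections 2--4, needs neither exclusion theorem and quotes no result from these
papers. We first show that a minimal counterexample stays connected when any vertex is deleted
together with its neighbors. We then take two odd holes with a longest common path $Q$. The rest of
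the two holes forms an even hole $D$, and $Q$ joins two opposite vertices of $D$. The choice of $Q$
forces further paths between opposite vertices of $D$, and three such paths yield an odd hole that
is too long. Section 5, which is not needed for Theorem \ref{main}, changes the last step to cover
$\ell=3,4$. We do not reprove the case $\ell=2$.

Several ideas come from earlier work. Lemma \ref{star} adapts the proof of Chv\'atal's star-cutset
lemma for perfect graphs \cite{Chv}; it replaces the Kempe-chain arguments for $P_3$-cutsets and
parity star-cutsets in \cite{CS}. The method of jumps is due to Chudnovsky and Seymour \cite{CS}.
Our jumps and bypasses correspond to the short jumps and the local jumps across one vertex of
\cite{Chen}. Lemma \ref{jump} is a relative of \cite[2.1]{CS} and \cite[Lemma 2.5]{Chen2}, and
Lemma \ref{two} uses a simple case of the comparison of uncrossing jumps in \cite{CS,Chen}. Our
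choice of $Q$ is a global version of the choice in \cite{Chen} of a shortest short jump over a fixed
odd hole.

\section{Preliminary}

Throughout, $g:=2\ell+1$. In a graph of $\G_\ell$, the odd holes are exactly the cycles of length
$g$. The length of a path or cycle $P$ is denoted by $|P|$. For a path $P$, we write $P^*$ for its
interior and $P(u,v)$ for its subpath between $u$ and $v$. The symbol $\Delta$ denotes symmetric
difference of edge sets. We write $N(z)$ for the set of neighbors of $z$, and
$N[z]:=N(z)\cup\{z\}$. Two sets of vertices are {\em anticomplete} if they are disjoint and no edge
joins them. An induced subgraph $H$ of $G$ is {\em clean} if no vertex outside $H$ has two neighbors
in $H$.

\begin{lemma}\label{girth}
Let $\ell\ge2$ and $G\in\G_\ell$.
\begin{itemize}
\item[(1)] A closed walk that uses some edge exactly once has length at least $g$.
\item[(2)] Every odd hole is clean.
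\end{itemize}
\end{lemma}
\begin{proof}
The walk in (1) contains a cycle through that edge. A vertex outside an odd hole with two neighbors
in it would lie on a cycle of length at most $\ell+2<g$.
\end{proof}

A graph is {\em $4$-vertex-critical} if it is not $3$-colorable but all its proper induced subgraphs
are. Call $G$ {\em robust} if it has minimum degree at least three and $G-N[z]$ is connected for
every vertex $z$. The next lemma is the only coloring argument we need.

\begin{lemma}\label{star}
For $\ell\ge2$, every $4$-vertex-critical graph $G\in\G_\ell$ is robust.
\end{lemma}
\begin{proof}
A $3$-coloring of $G-v$ extends to $v$ if $v$ has at most two neighbors, so the minimum degree is at
least three. Suppose that $V(G)-N[z]$ is the union of nonempty anticomplete sets $A_1,A_2$. For
$i=1,2$, take a $3$-coloring of $G_i:=G[A_i\cup N[z]]$, and let $S_i$ be the color class containing
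$z$. Since $S_i\subseteq A_i\cup\{z\}$, the set $S:=S_1\cup S_2$ is stable. Hence $G-S$ is not
bipartite, and so it contains an odd hole $C$. As $z\notin V(C)$, Lemma \ref{girth}(2) shows that
$C$ has at most one vertex in $N(z)$. Thus $C-N(z)$ is connected and lies in a single $A_i$. Then
$C$ lies in the bipartite graph $G_i-S_i$, a contradiction.
\end{proof}

\section{Jumps over an induced subgraph}

Let $H$ be an induced subgraph of $G\in\G_\ell$. A {\em jump} over $H$ is an induced path $P$ of $G$
with distinct nonadjacent ends $v,w\in V(H)$ such that $P^*$ is anticomplete to $V(H)-\{v,w\}$. Note
that $P$ forms a hole with every induced $(v,w)$-path of $H$.

Let $v$ have exactly two neighbors $a,b$ in $H$, where $v\in V(H)$. A {\em bypass} of $v$ is an
induced $(a,b)$-path $B$ of $G-v$ such that $B^*$ is anticomplete to $V(H)-\{a,v,b\}$. The vertex
$v$ may have neighbors in $B^*$. Since $B$ and $avb$ form a cycle, $|B|\ge g-2$.

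\begin{lemma}\label{jump}
Let $\ell\ge2$, let $G\in\G_\ell$ be robust, let $H$ be a clean induced subgraph of $G$, and let $v$
be a vertex of degree two in $H$.
\begin{itemize}
\item[(1)] The vertex $v$ is an end of a jump over $H$ or has a bypass.
\item[(2)] A bypass of $v$ has the same parity as every hole of $H$ through $v$.
\end{itemize}
In particular, if $v$ lies on both an odd hole and an even hole of $H$, then $v$ is an end of a jump
over $H$.
\end{lemma}
\begin{proof}
Let $a,b$ be the neighbors of $v$ in $H$, and let $x$ be a third neighbor of $v$. Let $U$ be the set
of vertices outside $H$ with no neighbor in $V(H)-\{v\}$. Since $H$ is clean, $x\in U$. Let $K$ be
the vertex set of the component of $G[U]$ containing $x$, and let $Y$ be the set of vertices outside
$K\cup\{v\}$ with a neighbor in $K$. Each $y\in Y$ lies outside $V(H)\cup U$. So it has exactly one
neighbor $\pi(y)$ in $H$, and $\pi(y)\ne v$.

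If $\pi(y)\notin\{a,b\}$ for some $y\in Y$, then a shortest $(v,\pi(y))$-path with interior in
$K\cup\{y\}$ is a jump. If $\pi(y)=a$ and $\pi(y')=b$ for some $y,y'\in Y$, then a shortest
$(a,b)$-path with interior in $K\cup\{y,y'\}$ is a bypass. Otherwise we may assume that
$Y\cup\{v\}\subseteq N(a)$. Then $G[K]$ is a component of $G-N[a]$, and $b$ lies in another one,
contrary to robustness. This proves (1).

If $B$ is a bypass of $v$ and $Z$ is a hole of $H$ through $v$, then $B\cup(Z-v)$ is a hole of
length $|B|+|Z|-2\ge2g-4>g$. This hole must be even, which proves (2).
\end{proof}

\begin{lemma}\label{two}
Let $\ell\ge3$ and let $G\in\G_\ell$ be robust. Then some path of length two lies in two distinct
odd holes.
\end{lemma}
\begin{proof}
Let $C=c_0c_1\ldots c_{2\ell}c_0$ be an odd hole. A jump over $C$ forms an odd hole with one of the
two paths of $C$ between its ends, so it suffices to find a jump. Suppose that there is none. By
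Lemmas \ref{girth}(2) and \ref{jump}, the vertices $c_1$ and $c_4$ have bypasses $B_1$ and $B_2$,
both of odd length. If $B_1^*$ and $B_2^*$ were anticomplete, then replacing $c_0c_1c_2$ by $B_1$
and $c_3c_4c_5$ by $B_2$ would turn $C$ into a longer odd hole. So some $p_1\in B_1^*$ and
$p_2\in B_2^*$ are equal or adjacent.

By the girth, $p_1c_2$ and $p_2c_3$ are not both edges, and by symmetry we may assume that $p_1c_2$
is not. Set $F:=(V(B_1(c_0,p_1))-\{c_0\})\cup B_2^*$. Then $G[F]$ is connected, and both $c_0$ and
$c_5$ have neighbors in $F$. Every vertex of $C$ with a neighbor in $F$ belongs to $\{c_0,c_1\}$ or
to $\{c_3,c_4,c_5\}$, and these two sets are anticomplete because $g\ge7$. Since $C$ is clean, a
shortest path between the two sets with interior in $F$ is a jump over $C$, a contradiction.
\end{proof}

\section{Two odd holes with a longest common path}

Let $\ell\ge3$ and let $G\in\G_\ell$ be robust. Choose a longest path $Q$ that lies in two distinct
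odd holes $C_1,C_2$. Let $s,t$ be its ends, and write $C_i=Q\cup P_i$, where $P_i$ is the other
$(s,t)$-path of $C_i$. Set
\[
d:=|Q|,\qquad m:=|P_1|=|P_2|=g-d,\qquad D:=P_1\cup P_2,\qquad \Theta:=D\cup Q.
\]
Lemma \ref{two} gives $d\ge2$. Since $P_1\ne P_2$, the graph $D$ contains a cycle, and so $2m\ge g$.
Therefore
\[
2\le d\le\ell<m.
\]

\begin{lemma}\label{theta}
The sets $P_1^*$ and $P_2^*$ are anticomplete, and $\Theta$ is a clean induced subgraph of $G$.
\end{lemma}
\begin{proof}
By the choice of $Q$, the paths $P_1,P_2$ have different edges at $s$ and different edges at $t$.
Let $W$ be any path of $G-\{s,t\}$, possibly of length zero, from a vertex $p_1\in P_1^*$ to a
vertex $p_2\in P_2^*$. The closed walks
\[
P_1(s,p_1)\,W\,P_2(p_2,s)\qquad\text{and}\qquad P_1(t,p_1)\,W\,P_2(p_2,t)
\]
each use an end edge of $P_1$ exactly once. By Lemma \ref{girth}(1), their total length $2m+2|W|$ is
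at least $2g$, so $|W|\ge d\ge2$. Hence $P_1^*$ and $P_2^*$ are anticomplete. As $C_1$ and $C_2$ are
induced, so is $\Theta$.

Suppose that a vertex outside $\Theta$ has two neighbors in $\Theta$. By Lemma \ref{girth}(2), one
is in $P_1^*$ and the other is in $P_2^*$, so we may take $W$ of length two through this vertex.
Then $d=2$, and both closed walks are cycles of length exactly $g$. One of these odd holes shares
with $C_1$ a path of length at least $m/2=\ell-\frac12>d$, contrary to the choice of $Q$.
\end{proof}

Thus $D$ is an even hole. Write $D=v_0v_1\ldots v_{2m}$, where $v_0=v_{2m}=s$, $v_m=t$ and
$P_1=v_0v_1\ldots v_m$.

\begin{lemma}\label{opposite}
For each $i$ with $2\le i\le m-2$, there is a jump $R_i$ over $\Theta$ of length $d$ with ends $v_i$
and $v_{m+i}$.
\end{lemma}
\begin{proof}
The vertex $v:=v_i$ lies on the odd hole $C_1$ and on the even hole $D$. By Lemmas \ref{theta} and
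\ref{jump}, there is a jump $R$ over $\Theta$ from $v$ to some vertex $w$. By the choice of $Q$, no
odd hole containing $R$ shares a path of length greater than $d$ with $C_1$ or with $C_2$. Both
$P_1(v,s)$ and $P_1(v,t)$ have length at least two, so $s$ and $t$ play symmetric roles.

\begin{claim}\label{notQ}
$w\notin Q^*$.
\end{claim}
\begin{proof}[Subproof]
Suppose that $w\in Q^*$. One of the two holes of $C_1\cup R$ containing $R$ is odd, and by symmetry
we may assume that it is $Z:=R\cup P_1(v,t)\cup Q(t,w)$. Then $|P_1(v,t)|+|Q(t,w)|\le d$, so
$|Q(w,s)|\ge2$. The odd cycle
\[
Z\Delta D=R\cup P_1(v,s)\cup P_2\cup Q(t,w)
\]
is a hole, because the two paths of $\Theta$ that it omits, $P_1(v,t)$ and $Q(w,s)$, have length at
least two. But it shares with $C_2$ the path $P_2$ of length $m>d$, a contradiction.
\end{proof}

\begin{claim}
$w$ is opposite to $v$ on $D$, and $|R|=d$.
\end{claim}
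\begin{proof}[Subproof]
By \ref{notQ}, $w\in V(D)$. After exchanging $s$ and $t$ if necessary, we may assume that $w=v_j$
with $i+2\le j\le2m-2$. Set $A:=v_iv_{i+1}\ldots v_j$ and $W:=A\Delta C_1$. The path $W$ runs from
$v$ along $P_1$ to $s$, along $Q$ to $t$, and then along $D$ to $w$. It is induced, because it omits
from $\Theta$ the paths $A$ and $P_2$ when $j\le m$, and the paths $P_1(v,t)$ and $P_2(w,s)$ when
$j>m$, and all of these have length at least two.

The hole $R\cup W$ shares with $C_1$ the path $P_1(v,s)\cup Q$ of length greater than $d$, so it is
even. Hence $R\cup A$ is odd. Since $D$ is even, both holes of $D\cup R$ containing $R$ are odd, and
so both have length $g$. It follows that both $(v,w)$-paths of $D$ have length $m$, and that
$|R|=g-m=d$.
\end{proof}

So we may take $R_i:=R$.
\end{proof}

\begin{theorem}\label{large}
For $\ell\ge5$, no graph in $\G_\ell$ is robust.
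\end{theorem}
\begin{proof}
Suppose that $G\in\G_\ell$ is robust, and use the notation above. Since $m\ge6$, Lemma
\ref{opposite} provides $R_2$ and $R_4$.

Suppose that a vertex of $R_2^*$ is equal or adjacent to a vertex of $R_4^*$. Cutting $R_2$ and
$R_4$ at these vertices gives two closed walks, one through $v_2v_3v_4$ and one through
$v_{m+2}v_{m+3}v_{m+4}$. Each uses an edge of $D$ exactly once, and their total length is at most
$2d+6\le2\ell+6<2g$. This contradicts Lemma \ref{girth}(1), so $R_2^*$ and $R_4^*$ are anticomplete.

Now consider the cycle
\[
Q\ \cup\ v_mv_{m+1}v_{m+2}\ \cup\ R_2\ \cup\ v_2v_3v_4\ \cup\ R_4\ \cup\ v_{m+4}v_{m+5}\ldots v_{2m}.
\]
The three paths of $D$ that it omits have lengths $2$, $m-4$ and $2$. Each is at least two, so the
cycle is a hole. Its length is $3d+m=g+2d$, which is odd and greater than $g$, a contradiction.
\end{proof}

Chen's theorem follows at once.

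\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell\ge5$, and suppose that some graph in $\G_\ell$ is not $3$-colorable. It has a
$4$-vertex-critical induced subgraph $G$. Since $G$ is not bipartite, it contains an odd hole, and
so $G\in\G_\ell$. By Lemma \ref{star}, $G$ is robust, contrary to Theorem \ref{large}.
\end{proof}

\section{The cases $\ell=3$ and $\ell=4$}

The assumption $\ell\ge5$ was needed only to obtain $R_4$. For the two smaller values we use $R_2$
and apply Lemma \ref{jump} once more.

\begin{theorem}\label{small}
For $\ell\in\{3,4\}$, no graph in $\G_\ell$ is robust.
\end{theorem}
\begin{proof}
Suppose that $G\in\G_\ell$ is robust, and use the notation of Section 4. Since $m\ge4$, the jump
$R:=R_2$ exists. The odd hole $R\cup v_2v_3\ldots v_{m+2}$ shares a path of length $m-2$ with $C_1$,
so $m-2\le d<m$. As $d+m=2\ell+1$, we get $d=\ell$ and $m=\ell+1$.

The graph $H:=\Theta\cup R$ is an induced subdivision of $K_4$ in which every edge is subdivided, so
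all its cycles are holes. Two of them contain both $Q$ and $R$. Let $D_1$ be the one through $v_1$
and $D_2$ the other. Then $|D_1|=2\ell+4$ and $|D_2|=4\ell-2\ge2\ell+4$.

\begin{claim}\label{clean}
$H$ is clean.
\end{claim}
\begin{proof}[Subproof]
Lemma \ref{theta} applies to $D\cup R$ as well as to $D\cup Q$, since $R$ also has length $d$ and
lies in two odd holes. So a vertex outside $H$ with two neighbors in $H$ has one in $Q^*$ and one in
$R^*$. If $\ell=4$, these neighbors are at distance at most $6$ on $D_1$. If $\ell=3$, they are at
distance at most $4$ in $H$, since each is adjacent to an end of its path and every end of $Q$ is at
distance two from every end of $R$. In both cases we obtain a cycle shorter than $g$.
\end{proof}

Let $u$ be the neighbor of $v_0$ in $Q$. It lies on $C_1$ and on $D_1$, so by Lemma \ref{jump} there
is a jump $J$ over $H$ from $u$ to some vertex $w$.

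\begin{claim}\label{notR}
$w\notin R^*$.
\end{claim}
\begin{proof}[Subproof]
Suppose that $w\in R^*$, and set $j:=|R(v_2,w)|$. The $(u,w)$-paths of $D_1$ have lengths $j+3$ and
$2\ell+1-j$, and those of $D_2$ have lengths $2\ell-j$ and $2\ell-2+j$. By parity, $J$ forms odd
holes with both paths of one of these pairs, and those two paths then have equal length. For the
first pair this gives $j=|J|=\ell-1$, and $J$ forms a cycle of length $2\ell$ with the path of
length $2\ell-j$. For the second pair it gives $j=1$ and $|J|=2$, contrary to \ref{clean}.
\end{proof}

By \ref{notR}, $w$ lies on $C_1$ or $C_2$. One of the two $(u,w)$-paths of that hole, say $I$, forms
an odd hole with $J$, and $|I|\le\ell$ by the choice of $Q$. It suffices to find a longer induced
$(u,w)$-path in $H$ of the same parity as $I$, since it forms with $J$ an odd hole of length greater
than $g$.

If $I$ lies in $D_1$ or $D_2$, take the other $(u,w)$-path of that hole. Otherwise $v_2$ or
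$v_{m+2}$ is in $I^*$. The paths from $u$ to $v_2$ in $C_1$ have lengths $3$ and $2\ell-2$, and
those from $u$ to $v_{m+2}$ in $C_2$ have lengths $\ell$ and $\ell+1$. Hence $\ell=4$ and
$I=uv_0v_1v_2v_3$. In this case take $Q(u,v_5)\cup v_5v_6v_7\cup R\cup v_2v_3$, an induced path of
length $10$.
\end{proof}

By Theorems \ref{large} and \ref{small}, for every $\ell\ge3$, each graph $G\in\G_\ell$ has a vertex
of degree at most two or a vertex $z$ such that $G-N[z]$ is disconnected. The proof of Theorem
\ref{main} therefore gives Conjecture \ref{conj} for all $\ell\ge3$. The structural statement fails
for $\ell=2$, because the Petersen graph is robust.

\begin{thebibliography}{99}

\bibitem{Chen} R. Chen, Graphs with girth $2\ell+1$ and without longer odd holes are
$3$-colorable, arXiv:2301.00112.

\bibitem{Chen2} R. Chen, Graphs with girth $2\ell$ and without longer even holes are
$3$-colorable, arXiv:2509.01137.

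\bibitem{CZ} R. Chen, Y. Zhou, Graphs with girth $2\ell+1$ and without longer odd holes that
contain an odd $K_4$-subdivision, {\em Electron. J. Combin.} 31(1) (2024), \#P1.45.

\bibitem{CS} M. Chudnovsky, P. Seymour, Proof of a conjecture of Plummer and Zha,
{\em J. Graph Theory} 103 (2023), 437--450.

\bibitem{Chv} V. Chv\'atal, Star-cutsets and perfect graphs, {\em J. Combin. Theory Ser. B} 39
(1985), 189--199.

\bibitem{NPRZ} D. Nelson, M. Plummer, N. Robertson, X. Zha, On a conjecture concerning the
Petersen graph, {\em Electron. J. Combin.} 18 (2011), \#P20.

\bibitem{PZ} M. Plummer, X. Zha, On a conjecture concerning the Petersen graph: Part II,
{\em Electron. J. Combin.} 21 (2014), \#P1.34.

\bibitem{WW} Y. Wang, R. Wu, Graphs with girth $9$ and without longer odd holes are
$3$-colorable, arXiv:2307.01460.

\bibitem{WXX} D. Wu, B. Xu, Y. Xu, On coloring of graphs of girth $2\ell+1$ without longer odd
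holes, arXiv:2204.06284.

\bibitem{WXX3} D. Wu, B. Xu, Y. Xu, The chromatic number of heptagraphs, arXiv:2206.01400.

\bibitem{XYZ} B. Xu, G. Yu, X. Zha, A note on chromatic number and induced odd cycles,
{\em Electron. J. Combin.} 24(4) (2017), \#P4.32.

\end{thebibliography}

\end{document}
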